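\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lm}[dfn]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\dS}{d\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Teich}{\operatorname{Teich}}
\renewcommand{\hat}{\widehat}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{A simpler proof of Prosanov's theorem on dual metrics of strictly polyhedral hyperbolic 3-manifolds}
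\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a compact oriented 3-manifold $M$ whose boundary components have genus at least two and whose interior has a convex cocompact hyperbolic metric. Prosanov proved that a spherical cone-metric on $\pt M$ is the dual metric of exactly one strictly polyhedral hyperbolic metric on $M$, provided that its cone-angles exceed $2\pi$ and so do the lengths of its closed geodesics contractible in $M$. We give a simpler proof. The infinitesimal rigidity, originally obtained from $L^2$-Hodge theory on cone-manifolds, comes from the fact that a map from a torus to a non-compact surface has degree zero. The uniqueness is reduced to the Mostow rigidity of one right-angled example.
\end{abstract}

\section{Introduction}

\subsection{Dual metrics of convex polyhedra}

By a theorem of Alexandrov~\cite{Ale}, a compact convex polyhedron can be recovered from the intrinsic metric of its boundary, and the metrics that occur have a simple description. In the hyperbolic space $\H^3$ there is a second theorem of this kind, in which angles play the role of lengths.

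\begin{dfn}
A \emph{spherical cone-metric} on a closed surface is a metric locally modelled on the unit sphere away from finitely many conical points. It is \emph{concave} if the total angle at each of these points exceeds $2\pi$.
\end{dfn}

At a vertex of a convex hyperbolic polyhedron, the outward unit normals of the supporting planes fill a convex spherical polygon. The polygons of adjacent vertices have a pair of equal sides, and gluing along these sides produces a concave spherical cone-metric, the \emph{dual metric}. Extending Andreev's theorem~\cite{And}, Rivin and Hodgson~\cite{HR} proved

\begin{thm}\label{HR}
A concave spherical cone-metric on the 2-sphere is the dual metric of a compact convex polyhedron in $\H^3$ if and only if all its closed geodesics are longer than $2\pi$. The polyhedron is unique up to isometry.
\end{thm}

\subsection{Hyperbolic 3-manifolds with polyhedral boundary}

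A compact connected oriented 3-manifold $M$ with non-empty boundary is \emph{admissible} if its interior carries a convex cocompact hyperbolic metric and $M$ is neither a ball nor a solid torus. Every component of $\pt M$ then has genus at least two.

\begin{dfn}
A hyperbolic metric on $M$ is \emph{strictly polyhedral} if along $\pt M$ it is locally modelled on convex polyhedra of $\H^3$, and $\pt M$ is disjoint from the convex core.
\end{dfn}

\begin{dfn}
A metric on $\pt M$ is \emph{large for $M$} if it has no closed geodesic that is contractible in $M$ and has length at most $2\pi$.
\end{dfn}

A strictly polyhedral metric has a dual metric on $\pt M$, defined up to isotopy by the gluing above. Our subject is the following theorem of Prosanov~\cite{Pro}.

\begin{thm}\label{mt}
Suppose that $M$ is admissible and that $d$ is a concave spherical cone-metric on $\pt M$ which is large for $M$. Then $d$ is the dual metric of a strictly polyhedral hyperbolic metric on $M$, and this hyperbolic metric is unique up to isotopy.
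\end{thm}

The Fuchsian case is due to Schlenker~\cite{Sch1}; see also Fillastre~\cite{Fil}. The analogue for smooth strictly convex boundary was proved by Schlenker in~\cite{Sch2}. Recently Dular and Schlenker~\cite{DS} found a shorter proof of the infinitesimal rigidity for smooth boundary, by an integration by parts, and applied it to convex cores. For the related rigidity of circle packings and polyhedral surfaces within a fixed projective structure, see~\cite{BW, Sch3}. We know of no proof of Theorem~\ref{mt} other than the original one.

Like~\cite{HR} and~\cite{Pro}, we use the continuity method. Each of its three parts becomes simpler.

The main change concerns the infinitesimal rigidity (Section~\ref{irsec}). In~\cite{Pro} the manifold is doubled, and a vanishing theorem is proved on the resulting cone-manifold, building on the analysis of Weiss~\cite{Wei} and Montcouquiol--Weiss~\cite{MW}. We work on the sphere at infinity instead. A deformation that preserves the dual metric, together with a closed geodesic of $M$, defines a map from a torus to a cylinder or a plane. Its Jacobian does not change sign and its degree is zero, so the Jacobian vanishes, and this forces the deformation to be trivial. The sign computation is a polyhedral form of Vekua's observation~\cite{Vek} that the tangential part of a bending field of a convex surface behaves like a holomorphic function. The use of degree is in the spirit of the index arguments of He and Schramm~\cite{HS}. The idea of studying a deformation in the universal cover, up to the limit set, is present in~\cite{Sch2}.

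For the properness (Section~\ref{psec}) we adapt the idea of~\cite{HR} that a long edge produces a closed geodesic of length $2\pi$. The conformal structure at infinity is then controlled by the Schwarz lemma, with no comparison to the boundary of the convex core.

Finally (Section~\ref{fsec}), we count the realizations along a path of metrics and evaluate the count at a right-angled example by the classical reflection argument, cf.~\cite[Chapter 13]{Thu}. This removes the need for simple connectivity of the spaces of cone-metrics, for connectivity of the spaces of polyhedra, and for the fibre bundles and braid group coverings of~\cite{Pro}. The path is built by rescaling and subdividing, as in~\cite{HR, Sch1, Pro}, but without smoothing.

No result of~\cite{Pro, Sch1, Sch2, DS} is used, and from Theorem~\ref{HR} we take only the necessity of the length condition. The other results that we quote are classical and are stated where they are needed. The substantial ones are Mostow rigidity and the facts about Kleinian groups in Section~\ref{cocomp}.

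\section{Preliminaries}

Throughout, $M$ is admissible, $\Gamma=\pi_1(M)$, $S=\pt M$, and $\hat S$ is the boundary of the universal cover of $M$. The surfaces $S$ and $\hat S$ may be disconnected. A metric on $S$ and its lift to $\hat S$ are denoted by the same letter. We shorten ``large for $M$'' to \emph{large}; it means that all closed geodesics in $\hat S$ are longer than $2\pi$.

\subsection{The duality between hyperbolic and de Sitter spaces}\label{dual}

Let $\la\cdot,\cdot\ra$ be the scalar product of signature $(-,+,+,+)$ on $\R^4$. Then $\H^3$ is the future sheet of $\{\la p,p\ra=-1\}$, and $\dS^3=\{\la n,n\ra=1\}$ is the de Sitter space. A point $n\in\dS^3$ defines a half-space and a closed round disk,
$$H(n)=\{\la\cdot,n\ra\le0\}\subset\H^3,\qquad D(n)=\{\la\cdot,n\ra\ge0\}\subset\pt_\infty\H^3 .$$
Elements of $\mathfrak{so}(3,1)$ are called \emph{Killing fields}. We view them both as skew-symmetric operators on $\R^4$ and as vector fields on $\pt_\infty\H^3$.

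By a \emph{polyhedron} we mean a locally finite intersection $P$ of half-spaces that has non-empty interior and compact faces. Its \emph{dual surface} $P^*\subset\dS^3$ consists of the outward unit normals of the supporting planes at points of $\pt P$. Each cell $c$ of $\pt P$ has a dual cell $c^*\subset P^*$. A vertex $p$ gives a convex spherical polygon $p^*\subset p^\perp$, an edge gives an edge whose length is the exterior dihedral angle, and a face gives a vertex. The angle of $p^*$ at the latter vertex is the exterior angle of the face at $p$. By the Gauss--Bonnet formula, the cone-angle there is $2\pi$ plus the area of the face. The path metric of $P^*$ is the dual metric.

A point $\xi\in\pt_\infty\H^3$ outside the closure of $P$ is the endpoint $[p+n]$ of a unique outward normal ray. Its origin $p\in\pt P$ and its direction $n\in P^*$ depend continuously on $\xi$, and $\xi$ is interior to $D(n)$. We call $\xi\mapsto n$ the \emph{Gauss map}. The set of all such $\xi$ is divided into the \emph{tiles} $\{[p+n]: p\in c,\ n\in c^*\}$, where $c$ is a vertex, an edge or a face of $P$.

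\subsection{Cone-metrics}\label{cone}

A spherical triangle will always be non-degenerate and contained in an open hemisphere. If its side lengths are fixed, its angles strictly increase with the curvature of the sphere. Equivalently, on a fixed sphere they strictly increase when all sides are multiplied by a factor greater than one.

Metrics on $S$ converge \emph{in the Lipschitz sense} if the bi-Lipschitz constants of the identity map tend to one. Let $\sys(d)\in[0,\infty]$ be the infimum of the lengths of isometrically embedded circles in $(\hat S,d)$. The next lemma follows the approach of~\cite[Section 6]{HR}.

\begin{lm}\label{sys}
Consider metrics on $S$ glued from spherical triangles, possibly of different curvatures, with total angle at least $2\pi$ at every vertex.

(a) On these metrics $\sys$ is positive and lower semicontinuous in the Lipschitz sense.

(b) If all triangles have curvature one, then $d$ is large if and only if $\sys(d)>2\pi$. In this case the components of $(\hat S,d)$ are CAT(1).
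\end{lm}

\begin{proof}
(a) Let $d_k\to d$. Sufficiently small balls of $d$ embed in Euclidean cones of angle at least $2\pi$ with bi-Lipschitz constant close to one. These cones are CAT(0), so the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. For four equally spaced points of an isometric circle, the first sum is twice the second. Hence the lengths of isometric circles of $d_k$ are bounded away from zero for large $k$. If they are also bounded above, then after translations by $\Gamma$ a subsequence of the circles converges to an isometric circle of $d$. This proves (a), and shows that a finite infimum is attained.

(b) An isometric circle is a closed geodesic, so largeness implies $\sys(d)>2\pi$. Conversely, let $\sys(d)>2\pi$. A proper cocompact locally CAT(1) length space is CAT(1) unless it contains an isometric circle shorter than $2\pi$~\cite[II.4.16]{BH}. Thus the components of $\hat S$ are CAT(1). Local geodesics of length at most $\pi$ are then shortest paths, so a closed geodesic of length at most $2\pi$ would be an isometric circle.
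\end{proof}

Let $\mc T$ be a triangulation of $S$, with loops and multiple edges allowed. Denote its vertex set by $V$, its edge set by $E$, and the lift of $V$ to $\hat S$ by $\hat V$. Suppose that $l\in\R^E$ assigns to each triangle the side lengths of a triangle on the unit sphere. We identify the two by barycentric coordinates and central projection. This gives a metric $d_l$ on $S$, continuous in $l$ in the Lipschitz sense. Put
\begin{align*}
L&=L(\mc T)=\{l: d_l\text{ is large and has angle}>2\pi\text{ at every vertex}\},\\
\ol L&=\ol L(\mc T)=\{l: d_l\text{ is large and has angle}\ge2\pi\text{ at every vertex}\}.
\end{align*}
By Lemma~\ref{sys}, $L$ is open. A vertex with angle $2\pi$ is called \emph{flat}.

Let $\mc T'$ be another geodesic triangulation of $d_l$ with vertex set $V$, and let $l'$ be its length vector. Unfold to the sphere the triangles of $\mc T$ crossed by an edge of $\mc T'$. As this edge is shorter than $\pi$, it persists when $l$ is perturbed, and its length varies smoothly. The roles of $\mc T$ and $\mc T'$ are symmetric. We get a diffeomorphism between neighbourhoods of $l$ and $l'$, under which corresponding metrics are isotopic. We call it the \emph{change of triangulation}.

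The scaling argument in the following lemma is taken from~\cite{Pro}.

\begin{lm}\label{loccon}
Every $l\in\ol L$ has arbitrarily small open neighbourhoods $U\subset\R^E$ such that $U\cap L$ is non-empty and connected.
\end{lm}

\begin{proof}
Take $U=\{e^sy: |s|<\e,\ y\in B\}$, where $B$ is a small ball around $l$ in a hyperplane transverse to $\R l$. By Lemma~\ref{sys}, if $U$ is small, its points belong to $L$ as soon as all their angles exceed $2\pi$. The angles strictly increase with $s$. After shrinking $B$ we therefore have $e^{\e/2}B\subset L$, and each ray $\R_+y$ meets $U\cap L$ in an interval containing $e^{\e/2}y$.
\end{proof}

\subsection{Convex cocompact hyperbolic manifolds}\label{cocomp}

For a convex cocompact holonomy of $\Gamma$, we write $\Lambda$ for the limit set and $\Omega$ for the domain of discontinuity. The set $\Omega$ is dense, the stabilizer of each of its components is non-elementary, and there is an equivariant homeomorphism $\hat S\to\Omega$, the \emph{marking}, defined up to isotopy. We use the following standard facts.

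\begin{itemize}
\item[(C1)] The conformal structure $\sigma$ of $\Omega/\Gamma$ identifies the isotopy classes of convex cocompact metrics on the interior of $M$ with the Teichm\"uller space $\Teich(S)$. The holonomies $\rho_\sigma$ can be chosen smooth in $\sigma$, and they define a local diffeomorphism to the character variety. See~\cite{Mar}, \cite[Chapter 5]{Mar2}, \cite[Chapter 8]{Kap}.

\item[(C2)] For $\sigma$ near $\sigma_0$, there is a homeomorphism of $\H^3\cup\pt_\infty\H^3$ that conjugates $\rho_{\sigma_0}$ to $\rho_\sigma$ and respects the markings. It can be chosen continuous in $\sigma$ and equal to the identity at $\sigma_0$. See~\cite{Mar}, \cite[Appendix B]{McM}.

\item[(C3)] For a smooth path $\rho_t$ of such holonomies, consider the Killing fields $\tau_\gamma=\frac{d}{dt}\big|_{t=0}\rho_t(\gamma)\rho_0(\gamma)^{-1}$. There is a vector field $Y$ on $\pt_\infty\H^3$, H\"older continuous with every exponent less than one, such that $Y-\gamma_*Y=\tau_\gamma$ for all $\gamma\in\Gamma$. It is the velocity of a family of quasiconformal conjugacies. See~\cite[Chapter V]{Ahl}, \cite[Appendix A]{McM}.

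\item[(C4)] The Hausdorff dimension of $\Lambda$ is less than two~\cite{Sul, Tuk}.
\end{itemize}

\subsection{Polyhedral manifolds and realizations}\label{polyh}

The universal cover of a hyperbolic metric on $M$ with convex polyhedral boundary develops onto a convex set $P\subset\H^3$, on which some $\rho_\sigma$ acts cocompactly~\cite[Section I.1.4]{CEG}. The closure of $P$ meets $\pt_\infty\H^3$ in $\Lambda$. The metric is strictly polyhedral exactly when the faces of $P$ are compact. Indeed, a non-compact face contains a ray ending in $\Lambda$, which is asymptotic to the convex hull of $\Lambda$; and a face that meets this hull supports it, so contains a line. If the faces are compact, we call $P$ a \emph{$\sigma$-polyhedron}. The normal rays form a collar of $P/\Gamma$, so by (C1) the isotopy classes of strictly polyhedral metrics are the pairs $(\sigma,P)$ with $P$ a $\sigma$-polyhedron.

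A $\sigma$-polyhedron contains a uniform neighbourhood of the convex hull of $\Lambda$. Hence every plane whose boundary circle meets $\Lambda$ cuts the interior of $P$, and
$$D(n)\subset\Omega\quad\text{for all }n\in P^*.$$
The interiors of the disks of the faces cover $\Omega$. Conversely, given finitely many orbits of closed disks $D(n)\subset\Omega$ whose interiors cover $\Omega$, the half-spaces $H(n)$ cut out a $\sigma$-polyhedron.

By (C2) and the compactness of $\Omega/\Gamma$, these conditions persist when $\sigma$ and the disks are perturbed equivariantly, and only a fixed finite set of the perturbed planes can meet a given ball. So the polyhedron changes just as a finite one does: faces and edges persist, and vertices may split. In particular, if we perturb the face planes of $P$, the cell decomposition of $P^*$ changes only by the addition of diagonals.

The Gauss map induces a homotopy equivalence $\Omega/\Gamma\to P^*/\Gamma$. Together with the marking, it fixes the isotopy class of the dual metric on $S$.

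\begin{dfn}
A \emph{realization} of a metric $d$ on $S$ is a triple $(\sigma,P,\nu)$, where $P$ is a $\sigma$-polyhedron and $\nu:(\hat S,d)\to P^*$ is an equivariant isometry, equivariantly homotopic to the composition of the marking and the Gauss map. The number of realizations is denoted by $N(d)$.
\end{dfn}

Since disks are contractible, for any equivariant $\nu:\hat S\to P^*$ there is an equivariant map $j:\hat S\to\Omega$ with $j(y)$ interior to $D(\nu(y))$, unique up to homotopy. The homotopy condition in the definition says that $j$ is homotopic to the marking. After transport by (C2), the same $j$ serves for all nearby $(\sigma,\nu)$. Thus this condition survives small perturbations and passage to a limit, and we will not check it again in these situations.

The number $N(d)$ depends only on the isotopy class of $d$. Theorem~\ref{mt} follows from

\begin{thm}\label{mtr}
$N(d)=1$ for every concave large spherical cone-metric $d$ on $S$.
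\end{thm}

We need one metric to start from, and we obtain it from a cover by disks, as in~\cite{Pro}.

\begin{lm}\label{nonempty}
Some concave large spherical cone-metric on $S$ has a realization.
\end{lm}

\begin{proof}
For any $\sigma$, finitely many orbits of small disks covering $\Omega$ give a $\sigma$-polyhedron $P$. Its dual metric is concave. A closed geodesic in $P^*$ meets finitely many faces $p^*$. The convex hull of these vertices $p$ and their neighbours is a compact polyhedron whose dual surface contains the same faces. By Theorem~\ref{HR} the geodesic is longer than $2\pi$.
\end{proof}

Fix a triangulation $\mc T$. Let $\mc X$ be the manifold of pairs $x=(\sigma,(n_v)_{v\in\hat V})$, where $v\mapsto n_v\in\dS^3$ is $\rho_\sigma$-equivariant. By Euler's formula,
\begin{equation}\label{dim}
\dim\mc X=-3\chi(S)+3|V|=|E|.
\end{equation}
For $l\in\ol L$, a realization of $d_l$ gives the point $x=(\sigma,\nu|_{\hat V})\in\mc X$. This point determines $P=\bigcap H(n_v)$. It also determines $l$ and $\nu$, because in a CAT(1) space a geodesic arc shorter than $\pi$ is the unique shortest path between its ends. Let $R(l)\subset\mc X$ be the set of points obtained from the realizations of $d_l$. These sets are pairwise disjoint, and $|R(l)|=N(d_l)$.

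\section{Infinitesimal rigidity}\label{irsec}

In this section we establish

\begin{lm}\label{local}
Let $l\in L$ and $x\in R(l)$. There is a homeomorphism $\Phi$ from a neighbourhood of $x$ in $\mc X$ onto a neighbourhood of $l$ in $L$ such that $x'\in R(\Phi(x'))$ for all $x'$.
\end{lm}

It rests on the following first-order statement.

\begin{lm}\label{infrig}
Let $P$ be a $\sigma$-polyhedron with face normals $n_v$, $v\in\hat V$. Triangulate $P^*$ equivariantly by diagonals of its faces. If a tangent vector $(\dot\sigma,(\dot n_v))$ to $\mc X$ satisfies $\la\dot n_v,n_{v'}\ra+\la n_v,\dot n_{v'}\ra=0$ for every edge $vv'$ of this triangulation, then it is zero.
\end{lm}

\begin{proof}
Extend $n_v\mapsto\dot n_v$ linearly over the cone spanned by each triangle. This gives a continuous map $u:P^*\to\R^4$. By the hypothesis and the equalities $\la\dot n_v,n_v\ra=0$, on each triangle $u$ is the restriction of a Killing field. Let $\tau$ and $Y$ be associated with $\dot\sigma$ by (C3). Differentiating the equivariance, we get
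\begin{equation}\label{aut}
u(\gamma n)=\gamma u(n)+\tau_\gamma\gamma n,\qquad \gamma\in\Gamma,\ n\in P^*.
\end{equation}

Fix $\gamma\ne1$, and use an upper half-space model in which its fixed points are $0$ and $\infty$. For $c\in\C$, let $A_c$ be the Killing field $cw\,\pt_w$, where $w$ is the coordinate on $\C$. In Steps 1--4 we conjugate the deformation so that the fixed points of $\gamma$ do not move. This adds the same Killing field to $u$ and to $Y$, and makes $\tau_\gamma=A_\kappa$ for some $\kappa\in\C$.

\step{Step 1. A map $F:\Omega\to\C$.}
Consider any pair $(p,n)\in\H^3\times\dS^3$ with $\la p,n\ra=0$ and $0,\infty\notin D(n)$. Such pairs form a connected set. Let $\Pi=\{p,n\}^\perp$, a Euclidean plane, and let $\pr$ be the orthogonal projection to $\Pi$. We claim that
\begin{equation}\label{iso}
\C\to\Pi,\qquad c\mapsto\pr(A_cn)
\end{equation}
is a real-linear isomorphism.

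Let $z$ and $r$ be the centre and the radius of $D(n)$, and let $p$ lie at height $h$ above $\zeta\in\C$. Then $|\zeta-z|<r<|z|$. For the standard null vector $\xi_w$ representing $w\in\C$ we have
$$\la n,\xi_w\ra=\frac{r^2-|w-z|^2}{2r},\qquad\la p,\xi_w\ra=-\frac{h^2+|w-\zeta|^2}{2h}.$$
A vector $a\in n^\perp=T_n\dS^3$ is a velocity $(\dot z,\dot r)$ of the disk. Differentiating the first formula, we find
$$W(a):=r\,\nabla_w\la a,\xi_w\ra\big|_{w=\zeta}=\dot z+\frac{\dot r}{r}(\zeta-z).$$
The map $W:n^\perp\to\C$ is onto, and $W(p)=0$ by the second formula. Thus $W$ and $\pr$ have the same kernel $\R p$ on $n^\perp$. For $c=\alpha+i\beta$, the vector $A_cn$ has $\dot z=cz$ and $\dot r=\alpha r$, so $W(A_cn)=\alpha\zeta+i\beta z$. As a function of $(\alpha,\beta)$ this has determinant ${\rm Re}(\zeta\bar z)>0$, which proves the claim.

For $\xi=[p+n]\in\Omega$, with $p$ and $n$ as in Section~\ref{dual}, we can now define $F(\xi)\in\C$ by
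\begin{equation}\label{defF}
\pr(A_{F(\xi)}n)=\pr(u(n)).
\end{equation}
If $u(n)=(\dot z,\dot r)$ and $F(\xi)=\alpha+i\beta$, this reads
\begin{equation}\label{coord}
\alpha\zeta+i\beta z=\dot z+\frac{\dot r}{r}(\zeta-z).
\end{equation}
The map $F$ is continuous, and smooth on each tile. Since $\gamma$ commutes with every $A_c$, formula~\eqref{aut} gives $F(\gamma\xi)=F(\xi)+\kappa$.

\step{Step 2. The Jacobian of $F$ does not change sign.}
Let $\xi_0$ be an interior point of a tile and put $c=F(\xi_0)$. On this tile $u(n)-A_cn=Kn$ for a Killing field $K$, and at $\xi_0$ we have $Kn=sp$ for some $s\in\R$. Equation~\eqref{defF} becomes
$$\pr(A_{F-c}\,n)=Kn+\la Kn,p\ra p.$$
The differentials $dp$ and $dn$ take values in $\Pi$. The operator $\pr\circ K$ on $\Pi$ is skew-symmetric, so it equals $\omega J$, where $\omega\in\R$ and $J$ is a quarter-turn. Differentiating at $\xi_0$ and projecting to $\Pi$, we obtain
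\begin{equation}\label{dF}
\pr(A_{dF}\,n)=\omega J\,dn-s\,dp.
\end{equation}
Identify $T_{\xi_0}\Omega$ with $\Pi\cong(p+n)^\perp/\R(p+n)$ in the canonical way, that is, by $dp+dn$. Then the right-hand side of~\eqref{dF} is an endomorphism of $\Pi$, and there are three cases.
\begin{itemize}
\item On the tile of a face, $dn=0$. The endomorphism is $-s\,{\rm Id}$, with determinant $s^2$.
\item On the tile of a vertex, $dp=0$. It is $\omega J$, with determinant $\omega^2$.
\item On the tile of an edge, $dp$ is parallel to the edge and $dn$ is orthogonal to it. Both terms are parallel to the edge, and the determinant is zero.
\end{itemize}
The canonical identification and the isomorphism~\eqref{iso} are continuous on the connected set of pairs from Step 1. Hence the Jacobian of $F$ has the same sign wherever it is non-zero. Moreover, on the tiles of faces and vertices it vanishes only where $dF=0$.

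\step{Step 3. $F$ extends continuously to $\C^*=\C\setminus\{0\}$.}
Let $n\in P^*$ and $u(n)=(\dot z,\dot r)$. At a point $w=z+re$ of $\pt D(n)$, where $|e|=1$, the normal velocity of the circle relative to $Y$ is the vector
$$\big(\dot r+(\dot z-Y(w))\cdot e\big)\,e.$$
By~\eqref{aut} and (C3), it depends $\Gamma$-equivariantly on $(n,w)$. These pairs form a compact set modulo $\Gamma$. So the length of this vector in the Poincar\'e metric of $\Omega$ is bounded. For the same reason the Poincar\'e diameters of the disks $D(n)$ are bounded.

Let $\xi\in\Omega$ tend to $\lambda\in\Lambda\cap\C^*$. The Poincar\'e metric of $\Omega$ dominates that of $\C\setminus\{0,\lambda\}$, which is complete and whose density tends to infinity at $\lambda$. Hence the disk $D(n)\ni\xi$ shrinks to $\lambda$, and $\dot r+(\dot z-Y(\lambda))\cdot e\to0$ uniformly in $e$. This means that $\dot r\to0$ and $\dot z\to Y(\lambda)$. By~\eqref{coord}, $F(\xi)\to Y(\lambda)/\lambda$.

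We extend $F$ by this value. On $\Lambda\cap\C^*$ it is locally H\"older with every exponent less than one. By (C4), the set $F(\Lambda\cap\C^*)$ has zero area.

\step{Step 4. The Jacobian vanishes.}
The map $F$ descends to a continuous map
$$\C^*/\la\gamma\ra\to\C/\kappa\Z.$$
Its source is a torus and its target is not compact, so its degree is zero. Suppose that the Jacobian is non-zero somewhere. Then the image contains an open set. The images of $\Lambda$, of the boundaries of the tiles and of the critical points have zero area, so we can choose a value in the image outside all of them. Its preimage is compact and discrete, hence finite. By Step 2 all the local degrees are equal to $1$, or all are equal to $-1$. Their sum is not zero, a contradiction.

\step{Step 5. Conclusion.}
By Steps 2 and 4, $F$ is constant on the tile of each face or vertex. On the tile of a face $v$ we also have $s=0$, that is, $\dot n_v=A_Fn_v$. The tile of a face touches the tiles of its vertices. Therefore on each component of $P^*$ the map $u$ coincides with a single field $A_c$.

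Now undo the conjugation. On each component of $P^*$ the original $u$ coincides with a unique Killing field, and the difference of any two of these fields vanishes at the fixed points of $\gamma$. Since $\gamma$ was arbitrary, the difference is zero. So $u$ is the restriction of one Killing field $K$, and~\eqref{aut} shows that $\tau_\gamma=K-\gamma_*K$ is a coboundary. By (C1), $\dot\sigma=0$, and then $\tau=0$. Thus $K$ is invariant under a non-elementary group, and $K=0$.
\end{proof}

In passing to the local statement we must allow the combinatorics to change. As observed in~\cite{Pro}, such changes are invisible at first order.

\begin{proof}[Proof of Lemma~\ref{local}]
Let $P$ be the polyhedron of $x$, and let $\mc T_1,\ldots,\mc T_m$ be the triangulations obtained by adding diagonals to the faces of $P^*/\Gamma$. For $x'$ near $x$, give each edge $vv'$ of $\mc T_j$ the length $\arccos\la n'_v,n'_{v'}\ra$, and change the triangulation from $\mc T_j$ to $\mc T$. This defines a smooth map $\Phi_j$ with $\Phi_j(x)=l$. Its differential at $x$ is invertible by Lemma~\ref{infrig} and~\eqref{dim}.

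These differentials coincide. Indeed, take a diagonal $vv'$ of a face $p^*$. Compare $\arccos\la n'_v,n'_{v'}\ra$ with the length of this diagonal in the polygon glued from the perturbed triangles of $\mc T_j$. The two functions are equal as long as the vertices of $p^*$ stay in $p^\perp$. Both depend only on the scalar products of these vertices, which are stationary under displacements in the direction of $p$. So the two functions have the same differential at $x$.

By Section~\ref{polyh}, every $x'$ near $x$ defines a polyhedron whose dual cell decomposition is refined by some $\mc T_j$, and for each $j$ this is a closed condition on $x'$. When it holds, $x'\in R(\Phi_j(x'))$, and we set $\Phi(x')=\Phi_j(x')$. This is consistent because the sets $R(\cdot)$ are disjoint. Work in a chart, and let $\e>0$. A small ball around $x$ is covered by finitely many closed sets, on each of which $\Phi-d_x\Phi_1$ is $\e$-Lipschitz. Hence this map is $\e$-Lipschitz on the ball, and the Lipschitz inverse function theorem applies.
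\end{proof}

\section{Properness}\label{psec}

Here we show

\begin{lm}\label{proper}
If $l_k\to l$ in $\ol L$ and $x_k\in R(l_k)$, then a subsequence of $x_k$ converges to a point of $R(l)$.
\end{lm}

\begin{proof}
Write $d_k$ and $d$ for the metrics, and $(\sigma_k,P_k,\nu_k)$ for the realizations. We pass to subsequences freely. The components of $(\hat S,d_k)$ are CAT(1). So if $\nu_k(y)$ and $\nu_k(y')$ lie in one face of $P_k^*$, then
\begin{equation}\label{cos}
d_k(y,y')<\pi\quad\text{and}\quad\la\nu_k(y),\nu_k(y')\ra=\cos d_k(y,y').
\end{equation}
In particular, the exterior dihedral angles of $P_k$ are distances between distinct points of $\hat V$. They are therefore bounded below by some $\theta>0$.

Label each face of $P_k$ by the corresponding point of $\hat V$. By~\eqref{cos}, the cyclic sequence of labels around a vertex takes only finitely many values modulo $\Gamma$. Hence we may assume that all $P_k$ have the same labelled combinatorics. We may also assume that the edges of $P_k^*$, pulled back to $\hat S$, converge as parametrized arcs.

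\step{Step 1. The edge lengths of $P_k$ are bounded.}
Suppose that the length of an edge $e$ tends to infinity. Fix an integer $m>2\pi/\theta$. Consider the vertices of all faces that can be reached from $e$ by crossing at most $m$ edges. Their number is finite and independent of $k$. So we can choose a point of $e$ whose distances to their orthogonal projections on the line of $e$ tend to infinity. Use the Klein model with this point at the origin and with $e$ vertical. Each of the vertices considered then tends to the north or the south pole.

Cut $P_k$ by the horizontal plane through the origin, and walk along the boundary of the section, starting from $e$. The first $m$ corners lie on edges that join a vertex near one pole to a vertex near the other. These edges converge to the vertical diameter. Thus the Euclidean exterior angle of the section at each of these corners differs from the exterior dihedral angle by $o(1)$. The exterior angles of a planar convex set add up to at most $2\pi<m\theta$, so the walk closes up within $m$ steps. The edges dual to those that it crosses form a closed path $c_k$ in $(\hat S,d_k)$ of length $2\pi+o(1)$.

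The horizontal plane divides each face that it meets into two convex hyperbolic polygons, with angles $\pi/2+o(1)$ at both ends of the cut. The exterior angles of either polygon add up to more than $2\pi$, so those at vertices of $P_k$ add up to at least $\pi-o(1)$. These two sums are the angles on the two sides of $c_k$ at the vertex dual to the face. By CAT(1) comparison, subarcs of $c_k$ shorter than $\theta$ are shortest paths up to an error $o(1)$. Hence $c_k$ converges to a closed geodesic of length $2\pi$ in $(\hat S,d)$, which contradicts largeness.

\step{Step 2. The sequence $\sigma_k$ is bounded.}
At a point $\xi=[p+n]\in\Omega_k$, the Poincar\'e metric of the interior of $D(n)$ equals $|dp+dn|$. By the Schwarz lemma, the Poincar\'e metric of $\Omega_k$ is at most $|dp+dn|$.

A fixed closed curve in $S$ is homotopic to the same edge path of $P_k^*/\Gamma$ for all large $k$. Lift this path through the Gauss map to a loop in $\Omega_k/\Gamma$. Along a dual edge, move $n$ and keep $p$ at a vertex. At a dual vertex, keep $n$ and move $p$ straight across the face. By Step 1 this loop has bounded length. So every closed curve has bounded hyperbolic length in $\sigma_k$. The total length of a suitable finite family of curves is a proper function on $\Teich(S)$~\cite[Expos\'e 7]{FLP}. Thus we may assume that $\sigma_k\to\sigma$.

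\step{Step 3. Passing to the limit.}
By Step 1, a vertex of $P_k$ is moved a bounded distance by each element of $\Gamma$ that preserves its component of $\pt P_k$. These elements include two whose $\rho_\sigma$-axes have no common endpoint. The vertex stays within bounded distance of both $\rho_{\sigma_k}$-axes, hence in a bounded set. So we may assume that all vertices converge.

Each face $p^*$ lies in the unit sphere of $p^\perp$. It follows that the maps $\nu_k:\hat S\to\R^4$ are locally uniformly bounded and locally uniformly Lipschitz. We may assume that they converge to a $\rho_\sigma$-equivariant map $\nu$, and that $P_k$ converges on compact sets to an invariant closed convex set $P$. As $P_k$ is the closed convex hull of its vertices, it lies within a uniformly bounded distance of the convex hull of $\Lambda_k$. By (C2), $\Lambda_k\to\Lambda$, so $P/\Gamma$ is compact.

\step{Step 4. $P$ is a $\sigma$-polyhedron.}
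Each face of $P_k$ converges to a compact convex polygon, possibly degenerate, which we call a limit face. A point of the topological boundary $\pt P$ is a limit of points of $\pt P_k$, and by (C2) only a fixed finite set of faces can come near it. Thus the limit faces form a locally finite cover of $\pt P$.

Let $Z$ be a two-dimensional limit face. Each of its sides contains a non-degenerate limit of an edge of the corresponding face of $P_k$. At this edge $P_k$ lies in a wedge of angle at most $\pi-\theta$. The limit wedge contains $P$, and meets the plane of $Z$ only in the half-plane containing $Z$. Hence $Z$ is the whole intersection of $P$ with its plane.

The set $P$ contains the convex hull of $\Lambda$, so it is unbounded and at least two-dimensional. If it were two-dimensional, it would coincide with $\pt P$ and therefore with a single limit face, which is impossible. So $P$ has non-empty interior, and its faces are the two-dimensional limit faces.

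\step{Step 5. $\nu$ is an isometry onto $P^*$.}
Clearly $\nu(\hat S)\subset P^*$. Let $h_k$ be the Euclidean support function of $P_k$ in the Klein model. It is 1-Lipschitz, and by Section~\ref{polyh} the surface $P_k^*$ is parametrized by
$$a\mapsto\frac{(h_k(a),a)}{\sqrt{1-h_k(a)^2}},\qquad a\in\R^3,\ |a|=1,\ |h_k(a)|<1.$$
Suppose that $\nu(y)=\nu(y')$. The parameters of $\nu_k(y)$ and $\nu_k(y')$ have a common limit, and $|h_k|$ is bounded away from one on the short arc between them. This arc gives a path in $P_k^*$ whose Euclidean length in $\R^4$ tends to zero. Its de Sitter length is no greater, so $d_k(y,y')\to0$ and $y=y'$.

Thus $\nu$ induces an injection of closed surfaces $S\to P^*/\Gamma$. By Step 4 its image contains all the vertices, so it is a homeomorphism by invariance of domain. The Hausdorff limits of the pulled-back faces of $P_k^*$ form a locally finite closed cover of $\hat S$. Hence~\eqref{cos} gives $\la\nu(y),\nu(y')\ra=\cos d(y,y')$ for every $y$ and all $y'$ close enough to $y$. The path metric of $P^*$ satisfies the same relation. So $\nu$ and $\nu^{-1}$ preserve the lengths of curves, and $(\sigma,P,\nu)$ is a realization of $d$.
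\end{proof}

\section{Final steps}\label{fsec}

\subsection{Counting realizations}

By Lemmas~\ref{local} and~\ref{proper}, the sets $R(l)$, $l\in L$, are the fibres of a proper local homeomorphism to $L$. Therefore $N(d_l)$ is finite and locally constant on $L$. It follows that $N(d)$ is finite for every concave large $d$: if $d$ has a realization, the dual surface provides a triangulation without flat vertices.

For $l\in\ol L$, let $\mu(l)$ be the constant value of $N$ on $U\cap L$, with $U$ as in Lemma~\ref{loccon}. The function $\mu$ is well defined and locally constant on $\ol L$. To compare it with $N$, we remove the flat vertices one at a time. Recall that a polyhedron is \emph{simple} if three faces meet at each vertex.

\begin{lm}\label{trunc}
Let $l\in\ol L\setminus L$ and $x\in R(l)$. Arbitrarily close to $(l,x)$ there is a pair $(l',x')$, with $l'\in\ol L$ and $x'\in R(l')$, that has one flat vertex less. If the polyhedron of $x$ is simple and $N(d_l)=1$, then $(l',x')$ can be chosen with the same two properties.
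\end{lm}

\begin{proof}
Let $P$ be the polyhedron of $x$ and let $w\in\hat V$ be flat. Slide $w$ slightly, together with its orbit and the adjacent edges, so that $n_w$ becomes interior to a face $p^*$. This changes $(l,x)$ slightly and changes $d_l$ by an isotopy.

Replace $n_w$ by $n_w\cosh\e-p\sinh\e$ for a small $\e>0$, and do the same along its orbit. The new planes cut small pyramids off $P$ at the orbit of $p$, leaving a polyhedron $P_\e$. In the dual surface, $p^*$ is replaced by the triangles joining the new point to its sides. Subdivide $p^*$ from $n_w$ in the same way, and refine the resulting decomposition of $P^*/\Gamma$ to a triangulation with vertex set $V$. Carry it to $P_\e^*/\Gamma$ by the linear maps between the cones over corresponding cells. Its edge lengths are continuous in $\e$. By a change of triangulation and Lemma~\ref{sys}, we get $l_\e\in\ol L$ and $x_\e\in R(l_\e)$ tending to $l$ and $x$. The only new cone-point is $w$, up to $\Gamma$.

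Now let $P$ be simple and $R(l)=\{x\}$. Then $P_\e$ is simple. Take any $x''\in R(l_\e)$, with polyhedron $P''$. By Lemma~\ref{proper}, $x''$ is close to $x$ when $\e$ is small. The planes of $x''$ labelled by the cone-points of $d_l$ cut out a polyhedron $Q$ close to $P$, with the same combinatorics. The plane labelled by $w$ carries a face of $P''$, and the only vertex of $Q$ that it can cut off is the one near $p$. So $P''$ and $P_\e$ have the same labelled combinatorics. Their exterior dihedral angles are distances in $d_{l_\e}$, and hence agree.

In particular, $Q$ and $P$ have the same dihedral angles. By Lemma~\ref{local}, applied to the triangulation $P^*/\Gamma$, they coincide, and so do their conformal structures at infinity. The three angles at the face $w$ determine its normal up to the reflection in $p^\perp$, and only one of the two candidates cuts off $p$. Thus $P''=P_\e$ with the same labels. An isometry onto the dual surface is determined by its values at the cone-points, so $x''=x_\e$.
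\end{proof}

\begin{lm}\label{count}
Let $l\in\ol L$.

(a) $N(d_l)\le\mu(l)$.

(b) If $\mu(l)>0$, then $N(d_l)>0$.

(c) If $d_l$ has exactly one realization and its polyhedron is simple, then $\mu(l)=1$.
\end{lm}

\begin{proof}
Part (b) follows from Lemma~\ref{proper}, and part (c) from repeated use of Lemma~\ref{trunc}. For (a), choose disjoint open neighbourhoods $O_j$ of the points of $R(l)$. By Lemmas~\ref{proper} and~\ref{loccon}, there is a neighbourhood $U$ of $l$ such that $U\cap L$ is connected and $R(l')\subset\bigcup O_j$ for all $l'\in U\cap L$. For each $j$, the number of points of $R(l')\cap O_j$ is locally constant on $U\cap L$, hence constant. Repeated use of Lemma~\ref{trunc} shows that it is positive.
\end{proof}

\subsection{A connectivity property}

\begin{lm}\label{connect}
For any two concave large spherical cone-metrics $d_0$, $d_1$ on $S$, there are a triangulation $\mc T$ and a path $l(t)$ in $\ol L(\mc T)$ such that $d_{l(0)}$ is isotopic to $d_0$ and $d_{l(1)}$ is isotopic to $d_1$.
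\end{lm}

\begin{proof}
Choose fine simplicial geodesic triangulations of $d_0$ and $d_1$, with flat vertices allowed. Central projection makes their triangles linear. Any two triangulations of a closed surface have isotopic linear subdivisions~\cite[Appendix]{Eps}. So, after an isotopy, one simplicial triangulation $\mc T_0$ is geodesic for both metrics.

We first join $d_0$ to $d_1$ by metrics in which the triangles of $\mc T_0$ have different curvatures. A spherical triangle is determined by its side lengths and by the product $a\in(0,2\pi)$ of its perimeter and the square root of its curvature. The only constraints on the sides are the strict triangle inequalities. The angles increase with $a$ and tend to $\pi$ as $a\to2\pi$, locally uniformly in the sides. Starting from $d_0$, raise $a$ in all triangles to a common value close to $2\pi$. Then change the edge lengths linearly to those of $d_1$. Finally, lower each $a$ to its value in $d_1$. Every vertex has degree at least three, so all total angles remain at least $2\pi$ along this path.

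To regard these as metrics on $S$, parametrize each triangle by a diffeomorphism from the standard simplex that has constant speed on the sides and varies continuously, with its derivatives, along the path. Such a map is obtained from the central projection by correcting it near each side. The path is then continuous in the Lipschitz sense.

By Lemma~\ref{sys}, $\sys$ has a positive lower bound on the path. Multiply all its metrics by a large constant $\lambda_0$, and attach the paths $\lambda d_0$ and $\lambda d_1$, $1\le\lambda\le\lambda_0$, at its ends. We obtain a path $h_t$ from $d_0$ to $d_1$ on which the curvatures are at most one, the total angles are at least $2\pi$, and $\sys(h_t)>2\pi$.

Let $\mc T$ be the standard subdivision of each simplex of $\mc T_0$ into $m^2$ triangles. For large $m$, straightening its edges gives a geodesic triangulation of every $h_t$, with sides of order $1/m$ and uniformly non-degenerate triangles. Let $l(t)$ be its length vector. Passing from $h_t$ to $d_{l(t)}$ raises the curvature of each small triangle to one, so the total angles remain at least $2\pi$. On each small triangle the two metric tensors are almost constant and give almost the same side lengths. Hence the bi-Lipschitz constant between $d_{l(t)}$ and $h_t$ tends to one as $m\to\infty$, uniformly in $t$. By Lemma~\ref{sys} and compactness, $l(t)\in\ol L(\mc T)$ for all $t$ once $m$ is large. At the two ends the curvature was already one, so there the metric changes only by an isotopy.
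\end{proof}

\subsection{End of the proof}

It remains to find one metric for which uniqueness can be seen directly.

\begin{lm}\label{right}
There is a concave large spherical cone-metric on $S$ that has at most one realization, and the polyhedron of this realization must be simple.
\end{lm}

\begin{proof}
A simplicial complex is \emph{flag-no-square} if pairwise adjacent vertices always span a simplex and every 4-cycle has a chord. Every two-dimensional complex has such a subdivision~\cite{Dra}; see also~\cite{PS}. Take a flag-no-square triangulation $\mc T$ of $S$, and give all its edges length $\pi/2$. Every vertex has degree at least five, so the resulting metric $d$ is concave. By Gromov's lemma, a flag-no-square complex with this metric has no closed geodesics of length at most $2\pi$~\cite{Gro}, \cite[Appendix I.6]{Dav}. So $d$ is large.

Let $(\sigma,P,\nu)$ be a realization of $d$. An edge of $P^*$ pulls back to a geodesic arc shorter than $\pi$ that joins two vertices of $\mc T$ and contains no other vertex. Unfold the triangles along this arc to the sphere tiled by octants. The arc joins two non-antipodal vertices of the tiling, so it is an edge of $\mc T$. Conversely, every edge of $\mc T$ occurs in this way, since the faces of $P^*$ have angles less than $\pi$. Hence $P$ is simple and right-angled, and its combinatorics is dual to $\mc T$.

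Let $G$ be the right-angled Coxeter group with generating set $\hat V$, in which adjacent vertices commute. By Poincar\'e's polyhedron theorem, the reflections in the faces of $P$ together with $\rho_\sigma$ define a faithful discrete cocompact action of $G\rtimes\Gamma$ on $\H^3$. A second realization $(\sigma',P',\nu')$ gives a second such action. By Mostow rigidity~\cite{Mos}, the two actions are conjugate by an isometry $I$.

This isometry sends $\Lambda$ to $\Lambda'$, and each face plane of $P$ to the face plane of $P'$ with the same label. So $I(P)=P'$ and $I\circ\nu=\nu'$. By the homotopy condition on realizations, $I:\Omega\to\Omega'$ respects the markings. It is therefore orientation-preserving and conformal, and $\sigma=\sigma'$. Then $I$ commutes with the non-elementary group $\rho_\sigma(\Gamma)$, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mtr}]
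Let $d$ be concave and large. By Lemma~\ref{connect}, join it to the metric of Lemma~\ref{nonempty} by a path in some $\ol L(\mc T)$. The function $\mu$ is constant on this path, and it is positive by Lemma~\ref{count}(a). By Lemma~\ref{count}(b), $N(d)\ge1$.

In particular, the metric of Lemma~\ref{right} has exactly one realization, and its polyhedron is simple. Join $d$ to this metric by Lemma~\ref{connect}. On the new path $\mu=1$ by Lemma~\ref{count}(c), so $N(d)\le1$ by Lemma~\ref{count}(a). This proves Theorem~\ref{mtr}, and with it Theorem~\ref{mt}.
\end{proof}

\end{document}
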